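\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Res}{\mathcal R}

\title{Nested cutsets and an optimal criterion for $p_c<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L(n)$ be the greatest length of a nested sequence of minimal cutsets of size at most $n$ surrounding a vertex of an infinite graph.
\begin{itemize}[leftmargin=*, topsep=0.5em, itemsep=0.5em]
\item If $\sum_n n^{-2}\log(1+L(n))<\infty$, then the number of \emph{all} minimal cutsets of size $n$ around a vertex is at most exponential in $n$, and $p_c<1$. A weighted version also holds. This contains both the transience criterion of Easo, Severo and Tassion and the isoperimetric criterion that recently settled a question of Benjamini and Schramm.
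\item The summability condition is optimal, even for subgraphs of $\mathbb Z^2$. In particular, the inequality $|\partial S|\ge c\log|S|\log\log|S|$ does not imply $p_c<1$.
\item Uniform transience can be relaxed to let the resistance inside a set grow almost linearly with the size of its boundary. For uniformly transient graphs, we obtain the optimal dependence on the resistance.
\end{itemize}
\end{abstract}

\maketitle

\section{Main results}

Throughout, $G=(V,E)$ denotes a connected graph that is infinite and locally finite, and $\partial S$ is the set of edges with exactly one endpoint in $S\subset V$. A \emph{hull} is a finite, non-empty, connected set of vertices whose complement has no finite component. The boundaries of the hulls containing $v$ are exactly the minimal cutsets from $v$ to $\infty$. Following Easo, Severo and Tassion \cite{EST}, put
\[
q_n:=\sup_{v\in V}\#\{\text{hulls }A\ni v:\ |\partial A|=n\},\qquad \kappa(G):=\sup_{n\ge1}q_n^{1/n}.
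\]
Write $\mathrm P_p$ for Bernoulli bond percolation and $p_c$ for its critical parameter. Let $p_c^*\ge p_c$ be the infimum of those $p$ for which $\inf_v\mathrm P_p(v\lr\infty)>0$. It is proved in \cite{EST} that $\kappa<\infty$ if and only if $p_c^*<1$. It is also proved there that both hold if $G$ is \emph{uniformly transient}, that is, if the effective resistances satisfy
\[
R_*:=\sup_{v\in V}\Res(v\lr\infty)<\infty .
\]

Our main theorem says that, to control all minimal cutsets, it suffices to control nested ones. Define
\[
L(n):=\sup\{\ell\ge0:\ \text{there are hulls }A_1\subsetneq\dots\subsetneq A_\ell\text{ with }|\partial A_i|\le n\text{ for all }i\}.
\]

\begin{theorem}\label{thm:main}
Every graph $G$ satisfies
\[
\log\kappa(G)\le 87+75\sum_{n\ge1}\frac{\log(1+L(n))}{n^2}.
\]
In particular, if the series converges, then $\kappa(G)<\infty$ and $p_c^*(G)<1$.
\end{theorem}

This summability condition is optimal.

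\begin{theorem}\label{thm:sharp}
Let $F:\{1,2,\dots\}\to[1,\infty)$ be non-decreasing with $\sum_n n^{-2}\log F(n)=\infty$. There is an infinite connected subgraph $G$ of $\mathbb Z^2$ with $p_c(G)=1$ in which every finite non-empty set $S$ satisfies $|S|\le|\partial S|^2F(|\partial S|)$. In particular, $L(n)\le n^2F(n)$ and $\kappa(G)=\infty$.
\end{theorem}

Theorem~\ref{thm:main} has a counterpart for weights $w:E\to(0,\infty)$. Write $w(B):=\sum_{e\in B}w_e$ and $\|S\|:=w(\partial S)$. For $s>0$, define $L(s)$ as above, with the constraint $\|A_i\|\le s$. Under $\mathrm P_w$, edges are open independently with probabilities $1-e^{-w_e}$. Set
\[
I(w):=\int_0^\infty\frac{\log(1+L(s))}{s^2}\,ds,\qquad \chi(v):=\inf\{\|S\|:\ S\ni v\text{ finite}\}.
\]

\begin{theorem}\label{thm:weighted}
If $I(w)\le10^{-3}$, then every vertex $v$ satisfies $\chi(v)\ge693$ and $\mathrm P_w(v\not\lr\infty)\le e^{-\chi(v)/2}$.
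\end{theorem}

We use these criteria to strengthen the transience theorem of \cite{EST} in two ways. First, we weaken its hypothesis. Taking suprema over all hulls $A$ with $|\partial A|\le n$ and all $v\in A$, with $\sup\emptyset:=0$, let
\[
R(n):=\sup\Res(v\lr V\setminus A),\qquad r(n):=\sup\operatorname{dist}(v,V\setminus A).
\]
Then $R(n)\le r(n)$, and uniform transience means that $R(n)$ is bounded.

\begin{theorem}\label{thm:resistance}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sum_n n^{-3/2}\sqrt{R(n)}<\infty$, then $\kappa(G)<\infty$. This applies if $R(n)=O(n/\log^a n)$ for some $a>2$.
\item If $r(n)=O(n/\log^a n)$ for some $a>1$, then $\kappa(G)<\infty$.
\item There is a graph with $R(n)\le r(n)=O(n/\log n)$ and $p_c=1$.
\end{enumerate}
\end{theorem}

Second, we make its conclusion optimal up to universal constants.

\begin{theorem}\label{thm:constants}
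If $G$ is uniformly transient, then
\[
\kappa(G)\le300\max(1,R_*)\qquad\text{and}\qquad\frac{p_c^*(G)}{1-p_c^*(G)}\le10^7R_* .
\]
\end{theorem}

\section{Consequences and comments}

\begin{enumerate}[leftmargin=*, topsep=1em, itemsep=1em, label=\arabic*.]

\item Benjamini and Schramm \cite{BS} asked whether $p_c<1$ for all graphs of isoperimetric dimension greater than $1$. Dimension greater than $4$ was treated in \cite{DGRSY} for bounded degrees, and dimension greater than $2$ in \cite{EST}. The question was answered in two AI-generated notes \cite{Cut}, which we know through the account of Hartarsky, Severo and Teixeira \cite{HST}. These authors extended the result to weighted graphs, and theirs is the strongest earlier isoperimetric criterion that we know. With $\psi(n):=\inf\{\|S\|:n\le|S|\le2n\}$, it gives percolation whenever
\begin{equation}\label{eq:HST}
\sum_{k\ge0}\frac1{\psi(2^k)}<\frac1{625}.
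\end{equation}
For an unweighted graph, convergence of this series thus implies $p_c^*<1$.

\item By Lemma~\ref{lem:chains} below, $I(w)\le2\log2\sum_k1/\psi(2^k)$. For infinite locally finite graphs, Theorem~\ref{thm:weighted} therefore contains the criterion \eqref{eq:HST}, up to numerical constants. Our criteria, however, place no restriction on volume. For example, replace each site $x$ of $\mathbb Z^2$ by a member of a bounded-degree expander family, of size tending to infinity with $|x|$, and attach the four lattice edges anywhere in it. The resulting graph is recurrent, and $\psi(2^k)\le4$ for infinitely many $k$, so neither earlier criterion applies. But resistances within the expanders are bounded, and a hull with $n$ boundary edges projects to a subset of $\mathbb Z^2$ with at most $5n$ boundary edges. Hence $R(n)=O(\log n)$.

\item The hypothesis of Theorem~\ref{thm:main} is close to being necessary. Since $L(n)\le q_1+\dots+q_n$, for every $\eps>0$ we have
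\[
\log(1+L(n))=O\big(n/\log^{1+\eps}n\big)\ \Longrightarrow\ p_c^*<1\ \Longrightarrow\ \log(1+L(n))=O(n).
\]
One might hope that the second implication is an equivalence. Theorem~\ref{thm:sharp} shows that it is not. More precisely, for non-decreasing $F\ge1$, the bound $L(n)\le n^2F(n)$ forces $p_c<1$ if and only if $\sum_n n^{-2}\log F(n)<\infty$.

\item Theorem~\ref{thm:sharp} also identifies how much isoperimetry percolation requires. Wedges of logarithmic width in $\mathbb Z^2$ have $p_c<1$ \cite[Section 11.5]{Gri}, which suggests that $|\partial S|\ge c\log|S|$ might suffice. In fact, the inequality
\[
|\partial S|\ge c\log|S|\,(\log\log|S|)^a\qquad(3\le|S|<\infty)
\]
forces $p_c<1$ if and only if $a>1$. Sufficiency comes from \cite{Cut,HST}. For necessity, take $F(n)=\exp(n/\log(n+2))$.

\item Parts (ii) and (iii) of Theorem~\ref{thm:resistance} can be phrased in terms of balls. Suppose that at least $c\,t\log^at$ edges are needed to separate any ball of radius $t\ge2$ from infinity. This assumption forces $p_c<1$ if and only if $a>1$.

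\item For large $R_*$, the bound on $\kappa$ obtained in \cite{EST} has order $R_*^5$. The linear bounds of Theorem~\ref{thm:constants} cannot be improved at either end of the range. The $d$-regular tree has $R_*\asymp1/d$ and $p_c=1/(d-1)$. The $3$-regular tree with each edge subdivided into $\ell$ edges has $R_*\asymp\ell$, $\kappa\ge\ell$ and $p_c=2^{-1/\ell}$.

\item The proofs use several earlier ideas. Counting cutsets by making each of them a likely outcome of a random experiment is the method of \cite{EST}, and goes back to Karger's contraction algorithm \cite{Kar}. The algorithm of \cite{Cut,HST} always contracts an edge leaving the smallest cluster, so that volume measures its progress. Ours eliminates all near-minimum cuts in each round, and its progress is measured by the minimum cut. The three-set inequality in Section~\ref{sec:near} is a known tool for near-minimum cuts; see \cite{GR}, and see \cite{NNI} for a count of such cuts in terms of the number of vertices. To handle small weights we borrow the notion of cohesion from \cite{HST}: Lemma~\ref{lem:bottleneck} and the choice of a lightest closed cutset in Section~\ref{sec:proofmain} are versions of their arguments.

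\item Theorem~\ref{thm:resistance} does not determine the critical power of the logarithm for resistances. It only places that power in $[1,2]$. We expect the lower end to be correct, but have not been able to prove it.
\begin{conjecture}
If $\sum_nR(n)/n^2<\infty$, then $\kappa(G)<\infty$.
\end{conjecture}
\end{enumerate}

\section{Background and notation}

An unweighted graph is given the weights $w\equiv1$. We identify a percolation configuration with its set $\omega$ of open edges.

\subsection*{Hulls and cutsets}
We use two elementary facts (compare \cite[Section 4]{EST}).
\begin{enumerate}[label=(H\arabic*)]
\item If $S\ni v$ is finite, then some hull $A\ni v$ satisfies $\partial A\subset\partial S$. To obtain $A$, take the component of $v$ in $S$ and add the finite components of its complement.
\item If $A$ is a hull and $S$ is a finite non-empty set with $\partial S\subset\partial A$, then $S=A$. Indeed, $S$ is a union of finite components of $(V,E\setminus\partial A)$, and $A$ is the only such component.
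\end{enumerate}
Together they show that $A\mapsto\partial A$ is a bijection from the hulls containing $v$ to the minimal cutsets from $v$ to $\infty$. Fact (H1) also gives the Peierls bound $\mathrm P_p(v\not\lr\infty)\le\sum_nq_n(1-p)^n$, whence
\begin{equation}\label{eq:peierls}
1-p_c^*\ge\frac1{3\kappa}.
\end{equation}

\subsection*{Free sets}
Let $X\subset E$. A finite non-empty set $S\subset V$ is \emph{$X$-free} if $\partial S\cap X=\emptyset$. Unions, intersections and differences of two $X$-free sets are $X$-free, unless they are empty. We call $X$ \emph{$m$-blocking} if every $X$-free set satisfies $\|S\|\ge m$. In other words, contracting the edges of $X$ leaves no cutset of weight less than $m$.

\subsection*{Electrical networks}
We refer to \cite{LP} for background. The energy of $f:V\to\mathbb R$ is $\mathcal E(f):=\sum_{uv\in E}w_{uv}(f(u)-f(v))^2$. By Dirichlet's principle, if $f$ vanishes outside a finite set $A\ni v$, then
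\begin{equation}\label{eq:dirichlet}
f(v)^2\le\Res(v\lr V\setminus A)\,\mathcal E(f).
\end{equation}
The resistance $\Res(v\lr\infty)$ is the supremum of $\Res(v\lr V\setminus A)$ over such $A$. In an unweighted graph, its reciprocal is the degree of $v$ times the probability that simple random walk never returns to $v$. So our definition of uniform transience agrees with that of \cite{EST}.

\section{Counting near-minimum cutsets via chains}\label{sec:near}

Cutsets of nearly minimum weight can cross each other only in restricted ways. As a result, their number is at most quadratic in the length of a chain.

\begin{lemma}\label{lem:near}
Let $m>0$ and let $X$ be $m$-blocking. Every vertex belongs to at most $(1+L(4m/3))^2$ sets $S$ that are $X$-free and satisfy $\|S\|<7m/6$.
\end{lemma}

\begin{proof}
We may assume that $L(4m/3)<\infty$. In this proof, free means $X$-free.

First, a free set $S$ with $\|S\|<2m$ is a hull. If $S$ were disconnected, then $\partial S$ would be the disjoint union of the boundaries of two free sets. The same would be true if $V\setminus S$ had a finite component $C$, because then $\partial S=\partial C\sqcup\partial(S\cup C)$.

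Next, let $S_1,S_2,S_3$ be free sets with $\|S_i\|<4m/3$. For $x\in\{0,1\}^3$, let $P_x$ be the set of vertices $u$ with $(\mathbf 1_{S_1}(u),\mathbf 1_{S_2}(u),\mathbf 1_{S_3}(u))=x$. Summing over the four labels $x$ of a fixed parity gives
\[
\sum_xw(\partial P_x)\le\|S_1\|+\|S_2\|+\|S_3\|<4m .
\]
Indeed, an edge counted once on the left is counted at least once on the right. An edge counted twice on the left joins distinct labels of equal parity, and these differ in two coordinates. Every non-empty $P_x$ has $w(\partial P_x)\ge m$; for $x=000$, this is because $\partial P_x=\partial(S_1\cup S_2\cup S_3)$. So some class of each parity is empty. Since $P_{000}\ne\emptyset$, we obtain:
\begin{enumerate}[label=(\alph*)]
\item one of $S_1,S_2,S_3$ contains the intersection of the other two;
\item if $S_1\cap S_2\cap S_3\ne\emptyset$, then one of them is contained in the union of the other two.
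\end{enumerate}

Fix $v$, and let $\mathcal A$ be the family of free sets $S\ni v$ with $\|S\|<7m/6$. For each vertex $u$ belonging to some member of $\mathcal A$, put
\[
C_u:=\bigcap\{S\in\mathcal A:\ u\in S\}.
\]
The members of $\mathcal A$ are finite, so $C_u$ is the intersection of finitely many of them. By repeated use of (a), $C_u=S\cap S'$ for some $S,S'\in\mathcal A$. Thus $C_u$ is free, and submodularity of the cut function gives
\[
\|C_u\|\le\|S\|+\|S'\|-\|S\cup S'\|<\tfrac73m-m=\tfrac43m .
\]
In particular, $C_u$ is a hull.

Order the distinct sets $C_u$ by inclusion. Every chain has at most $L(4m/3)$ elements. There is no antichain of size three: given $u_1,u_2,u_3$, property (b) yields $u_i\in C_{u_j}$ for some $i\ne j$, and then $C_{u_i}\subset C_{u_j}$. The poset is therefore finite, and by Dilworth's theorem it is the union of two chains.

Each $S\in\mathcal A$ is the union of the sets $C_u$ that it contains, and these form an initial segment of each of the two chains. There are at most $(1+L(4m/3))^2$ pairs of initial segments.
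\end{proof}

\section{Raising the minimum cut by random contraction}

In this section we randomly enlarge an $m$-blocking set to a $(7m/6)$-blocking set, in such a way that every heavier cutset has a good chance of being left untouched.

Let $A$ be a hull. A \emph{bottleneck} of $A$ is a set of edges of weight less than $1$ that has the form $\partial D\setminus\partial A$, where $D\ne A$ is finite and non-empty. For $Y\subset E$, define
\[
h_A(Y):=\mathbf 1_{\{Y\cap\partial A=\emptyset\}}\ \mathrm P_w(\omega\cup Y\text{ meets every bottleneck of }A).
\]
Adding edges outside $\partial A$ to $Y$ cannot decrease $h_A(Y)$. Bottlenecks are non-empty by (H2), so there are none when $w\equiv1$. A reader interested only in Theorem~\ref{thm:main} may therefore read $h_A(Y)$ as the indicator that $A$ is $Y$-free.

\begin{lemma}\label{lem:bottleneck}
Let $D\ne A$ be $Y$-free and let $B:=\partial D\setminus\partial A$. Then
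\[
\sum_{e\in B}w_e\,h_A(Y\cup\{e\})\ge\max(w(B),1)\,h_A(Y).
\]
\end{lemma}

\begin{proof}
If $w(B)\ge1$, this follows from monotonicity. Otherwise $B$ is a bottleneck disjoint from $Y$, so the event defining $h_A(Y)$ requires some $e\in B$ to be open. A union bound and independence give $h_A(Y)\le\sum_{e\in B}\mathrm P_w(e\in\omega)\,h_A(Y\cup\{e\})$, and $\mathrm P_w(e\in\omega)\le w_e$.
\end{proof}

For $m\ge1$, set
\[
N(m):=(1+L(4m/3))^2,\qquad\gamma(m):=\frac{4\log N(m)+8+4\log(7m/6)}m .
\]

\begin{proposition}\label{prop:round}
Let $m\ge1$ satisfy $N(m)<\infty$, and let $X$ be $m$-blocking. There is a random $(7m/6)$-blocking set $X'\supset X$ such that, for every hull $A$ with $\|A\|\ge7m/6$,
\[
\mathbb E[h_A(X')]\ge e^{-\gamma(m)\|A\|}\,h_A(X).
\]
\end{proposition}

\begin{proof}
Write $N=N(m)$. List the $X$-free sets $D$ with $\|D\|<7m/6$ as $D_1,D_2,\dots$, following a fixed enumeration of the finite subsets of $V$. By Lemma~\ref{lem:near}, each edge lies in at most $2N$ of the boundaries $\partial D_i$.

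\emph{The construction.} Form $Y_0$ by adding each edge $e$ to $X$ independently with probability $1-N^{-4w_e/m}$. Then go through the list. If $D_i$ is $Y_{i-1}$-free, we \emph{repair} it: we pick $e_i\in\partial D_i$ with probability proportional to its weight and set $Y_i:=Y_{i-1}\cup\{e_i\}$. Otherwise we set $Y_i:=Y_{i-1}$. The set $X':=\bigcup_{i\ge0}Y_i$ meets every $\partial D_i$, so it is $(7m/6)$-blocking.

Fix a hull $A$ with $\|A\|\ge7m/6$, and write $\Pi=\partial A$ and $h=h_A$. We may assume that $X\cap\Pi=\emptyset$. Note that $D_i\ne A$ for all $i$. Call $D_i$ \emph{slow} if $w(\partial D_i\setminus\Pi)<m/4$, and \emph{fast} otherwise.

\emph{At most $4\|A\|/m$ slow sets are repaired.} Suppose that slow sets $D_{i_1},\dots,D_{i_t}$ are repaired, in this order. The edge $e_{i_j}$ lies in the boundary of $D_{i_j}$, but not in the boundary of any set repaired later. Hence the indicator functions of these $t$ sets are linearly independent.

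Delete from $G$ the edge set $W:=\Pi\cup\bigcup_j\partial D_{i_j}$. Each $D_{i_j}$ is a union of finite components of what remains, so there are at least $t$ finite components. All of them are $X$-free, since $W\cap X=\emptyset$. Therefore
\[
tm\le2w(W)\le2\|A\|+tm/2,
\]
which gives $t\le4\|A\|/m$.

\emph{The cost of the repairs.} Put $a_i:=7m/6$ if $D_i$ is slow, and $a_i:=\exp(4w(\partial D_i\cap\Pi)/m)$ if $D_i$ is fast. In both cases $a_i\ge1$ and
\[
\frac{\|D_i\|}{\max(w(\partial D_i\setminus\Pi),1)}\le a_i ,
\]
where we use $1+x\le e^x$ in the fast case. By Lemma~\ref{lem:bottleneck}, on the event that $D_i$ is $Y_{i-1}$-free,
\[
\mathbb E[h(Y_i)\mid Y_0,\dots,Y_{i-1}]\ge h(Y_{i-1})/a_i .
\]
Consequently $h(Y_i)\prod_{j\le i:\,D_j\text{ repaired}}a_j$ is a submartingale. A repaired set is $Y_0$-free, so the product is always at most $e^Z(7m/6)^{4\|A\|/m}$, where
\[
Z:=\frac4m\sum_{j:\ D_j\text{ fast and }Y_0\text{-free}}w(\partial D_j\cap\Pi).
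\]
Only finitely many $\partial D_j$ meet $\Pi$, so there is a deterministic $i$ with $h(X')\ge h(Y_i)$. Since $Z$ is determined by $Y_0$, we conclude that
\begin{equation}\label{eq:repair}
\mathbb E[h(X')\mid Y_0]\ge e^{-Z}\,(7m/6)^{-4\|A\|/m}\,h(Y_0).
\end{equation}

\emph{Averaging over $Y_0$.} The event $\mathcal G:=\{Y_0\cap\Pi=\emptyset\}$ has probability $N^{-4\|A\|/m}$, and $h(Y_0)\ge h(X)$ on $\mathcal G$. Given $\mathcal G$, a fast set $D_j$ is $Y_0$-free with probability $N^{-4w(\partial D_j\setminus\Pi)/m}\le1/N$. Thus
\[
\mathbb E[Z\mid\mathcal G]\le\frac4m\cdot\frac1N\cdot2N\,w(\Pi)=\frac{8\|A\|}m .
\]
By \eqref{eq:repair} and Jensen's inequality,
\[
\mathbb E[h(X')]\ge N^{-4\|A\|/m}\,e^{-8\|A\|/m}\,(7m/6)^{-4\|A\|/m}\,h(X)=e^{-\gamma(m)\|A\|}h(X).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:weighted}}\label{sec:proofmain}

Let $\lambda:=\inf_v\chi(v)$. Suppose that $\lambda\ge1$ and $I(w)<\infty$; the latter implies that $L(s)<\infty$ for all $s$. Both theorems will follow once we show that, for every $o\in V$,
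\begin{equation}\label{eq:kraft}
\sum_{\text{hulls }A\ni o}h_A(\emptyset)\,e^{-\beta\|A\|}\le1,\qquad\text{where }\beta:=75\,I(w)+\frac{87+28\log\lambda}\lambda .
\end{equation}

Set $m_k:=(7/6)^k\lambda$ for $k\ge0$. The integral of $s^{-2}$ over $[4m_k/3,4m_{k+1}/3]$ is $3/(28m_k)$, and $L$ is non-decreasing. Hence
\[
\sum_{k\ge0}\frac{4\log N(m_k)}{m_k}\le\frac{224}3\,I(w).
\]
Moreover,
\[
\sum_{k\ge0}\frac{8+4\log m_{k+1}}{m_k}=\frac{56+196\log(7/6)+28\log\lambda}\lambda .
\]
Adding these gives $\sum_k\gamma(m_k)\le\beta$.

The set $X_0:=\emptyset$ is $m_0$-blocking. Applying the construction of Proposition~\ref{prop:round} repeatedly, with fresh randomness each time, produces random sets $X_0\subset X_1\subset\cdots$ such that $X_k$ is $m_k$-blocking. Let $\mathcal H_K$ be the family of hulls $A\ni o$ with $m_K\le\|A\|<m_{K+1}$. For $A\in\mathcal H_K$, the proposition applies in each of the first $K$ rounds, so
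\[
\mathbb P(A\text{ is }X_K\text{-free})\ge\mathbb E[h_A(X_K)]\ge h_A(\emptyset)\,e^{-\|A\|\sum_{k<K}\gamma(m_k)}\ge h_A(\emptyset)\,e^{-\beta\|A\|}\,e^{m_K\gamma(m_K)}.
\]
By Lemma~\ref{lem:near}, at most $N(m_K)$ members of $\mathcal H_K$ are $X_K$-free. Summing over $A$ gives
\[
\sum_{A\in\mathcal H_K}h_A(\emptyset)\,e^{-\beta\|A\|}\le N(m_K)\,e^{-m_K\gamma(m_K)}\le e^{-8}m_{K+1}^{-4}\le e^{-8}(6/7)^K ,
\]
and summing over $K$ proves \eqref{eq:kraft}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w\equiv1$ and assume that the series converges. Then $\lambda\ge1$, $h_A(\emptyset)=1$ for every hull, and
\[
I(w)=\sum_{n\ge1}\frac{\log(1+L(n))}{n(n+1)}.
\]
So \eqref{eq:kraft} gives $q_n\le e^{\beta n}$. The function $(87+28\log\lambda)/\lambda$ is decreasing on $[1,\infty)$, so $\beta\le87+75I(w)$. The statement about $p_c^*$ follows from \eqref{eq:peierls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
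By (H1), $L(s)\ge1$ for $s>\lambda$, so $I(w)\ge(\log2)/\lambda$. The hypothesis thus gives $\lambda\ge693$ and $\beta\le0.075+0.39<1/2$.

Suppose that $o\not\lr\infty$. Let $\mu$ be the infimum of $\|S\|$ over finite sets $S\ni o$ whose boundary edges are all closed. By (H1), some hull $A\ni o$ has closed boundary and satisfies $\|A\|<\mu+1$. We claim that $\omega$ meets every bottleneck of $A$.

If not, let $B=\partial D\setminus\partial A$ be a closed bottleneck. Replacing $D$ by the non-empty set $D\triangle A$ does not change $B$, so we may assume that $o\notin D$. Then $A\triangle D$ contains $o$, and its boundary lies in $\partial A\cup B$ and is therefore closed. But
\[
\|A\triangle D\|=\|A\|-\|D\|+2w(B)<\|A\|-\lambda+2<\mu ,
\]
a contradiction.

For a fixed hull $A$, the bottlenecks are disjoint from $\partial A$. By independence, a union bound and \eqref{eq:kraft},
\[
\mathrm P_w(o\not\lr\infty)\le\sum_{\text{hulls }A\ni o}e^{-\|A\|}h_A(\emptyset)\le e^{-(1-\beta)\chi(o)}\le e^{-\chi(o)/2}.\qedhere
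\]
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

The graph will be a quadrant with horizontal slits at all scales. For $k\ge0$, let $T_k$ be the largest power of $2$ not exceeding $F(2^k)$. Then $b_k:=T_{k+1}/T_k$ is a positive integer. Since $F$ is non-decreasing, the hypothesis implies $\sum_k2^{-k}\log T_k=\infty$. This sum equals $2\log T_0+\sum_k2^{-k}\log b_k$, so
\begin{equation}\label{eq:diverge}
\sum_{k\ge0}2^{-k}\log b_k=\infty .
\end{equation}

For $y\ge1$, let $\nu(y)$ be the exponent of the largest power of $2$ dividing $y$. The graph $G$ has vertex set $\{0,1,2,\dots\}^2$ and contains all horizontal edges. It contains the vertical edge between $(x,y-1)$ and $(x,y)$ if and only if $x$ is a positive multiple of $T_{\nu(y)}$. It is connected.

\subsection*{Isoperimetry}
Let $S$ be finite and connected, let $n=|\partial S|$, and choose $k$ with $2^k\le n<2^{k+1}$. Every row meeting $S$ contains a horizontal edge of $\partial S$. So $S$ occupies consecutive rows $y_0,\dots,y_0+t-1$ with $t\le n$. At most one of the integers $y_0,\dots,y_0+t$ is divisible by $2^{k+1}$.

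Suppose that $S$ meets a column $x$ that is a positive multiple of $T_k$. Let $(x,y_-)$ and $(x,y_+)$ be its lowest and highest points in that column. Some $y\in\{y_-,y_++1\}$ is not divisible by $2^{k+1}$, so that $y\ge1$ and $\nu(y)\le k$. The edge between $(x,y-1)$ and $(x,y)$ is then present in $G$ and belongs to $\partial S$.

As $\partial S$ has at most $n-1$ vertical edges, $S$ meets at most $n-1$ such columns. Being connected, it meets at most $nT_k$ columns in total. Hence $|S|\le n^2T_k\le n^2F(n)$. For disconnected $S$, the bound follows by summing over components. The last hull in a chain of length $\ell$ has at least $\ell$ vertices, so $L(n)\le n^2F(n)$.

\subsection*{Absence of percolation}
Fix $p\in(0,1)$. A \emph{$k$-block} is the subgraph induced by a rectangle
\[
[iT_k,(i+1)T_k]\times[j2^k,(j+1)2^k-1],\qquad i,j\ge0,
\]
with the vertical edges of its first and last columns removed. The $k$-blocks are edge-disjoint translates of one another. Let $f_k$ be the probability that a $k$-block contains no open path from its first column to its last. Note that $f_0>0$.

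A $(k+1)$-block is made of $b_k$ consecutive segments, each consisting of two $k$-blocks, one above the other. The two are joined only in their first and last columns. An open crossing of the $(k+1)$-block must therefore contain a crossing of one of the two $k$-blocks in every segment. By independence,
\begin{equation}\label{eq:recursion}
1-f_{k+1}\le(1-f_k^2)^{b_k}\le\exp(-b_kf_k^2).
\end{equation}

Suppose that $\theta:=\mathrm P_p((0,0)\lr\infty)>0$. A path can leave $[0,T_k-1]\times[0,2^k-1]$ only through its right side, so $1-f_k\ge\theta$ for all $k$. By \eqref{eq:recursion},
\[
b_kf_k^2\le-\log(1-f_{k+1})\le\frac{f_{k+1}}{1-f_{k+1}}\le\frac{f_{k+1}}\theta .
\]
Thus $g_k:=\theta f_k$ satisfies $g_{k+1}\ge b_kg_k^2$, and
\[
2^{-k}\log g_k\ge\log g_0+\sum_{j<k}2^{-j-1}\log b_j .
\]
The right side tends to infinity by \eqref{eq:diverge}, whereas $g_k\le1$. This contradiction shows that $p_c(G)=1$, and then $\kappa(G)=\infty$ by \eqref{eq:peierls}.\qed

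\section{Three bounds on the length of a chain}

A long chain of small cutsets forces poor isoperimetry at many scales, large resistances and large distances.

\begin{lemma}\label{lem:chains}
Let $\ell\ge1$, and let $A_1\subsetneq\dots\subsetneq A_\ell$ be hulls with $\|A_i\|\le s$ for all $i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\log_2(1+\ell)\le\#\{k\ge0:\psi(2^k)\le2s\}$. Consequently $I(w)\le2\log2\sum_k1/\psi(2^k)$.
\item If $R:=\max_{v\in A_\ell}\Res(v\lr V\setminus A_\ell)$, then $\log(1+\ell)\le\pi\sqrt{2sR}$.
\item If $w\equiv1$ and $r:=\max_{v\in A_\ell}\operatorname{dist}(v,V\setminus A_\ell)$, then $\log(1+\ell)\le35\,r\log(3+s/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $A_0:=\emptyset$ and $d:=\lfloor\log_2\ell\rfloor$. For $i<j$, the set $A_j\setminus A_i$ is non-empty and $\|A_j\setminus A_i\|\le2s$. Starting from $A_{2^d}\setminus A_0$, bisect the interval of indices $d$ times, each time keeping a half that has at most half of the vertices. This gives $d+1\ge\log_2(1+\ell)$ sets $S$ with distinct values of $k=\lfloor\log_2|S|\rfloor$. Each of these values satisfies $\psi(2^k)\le2s$. The bound on $I(w)$ follows by integrating against $s^{-2}ds$.

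For the other two parts, let $\sigma(u):=\min\{i:u\in A_i\}$, with $\sigma(u):=\ell+1$ outside $A_\ell$. The function $\sigma$ takes every value in $\{1,\dots,\ell+1\}$. An edge $e=uv$ lies in exactly $d_e:=|\sigma(u)-\sigma(v)|$ of the boundaries $\partial A_i$, so
\begin{equation}\label{eq:length}
\sum_ew_ed_e\le s\ell .
\end{equation}
Put $M:=(\ell+1)/2$.

(b) We use a logarithmic cutoff with a random centre. Let $\phi(x)$ be $\log(M/|x|)$ truncated to the interval $[0,\log2M]$. For $z\in[1/2,M]$, set $f_z(u):=\phi(\sigma(u)-z)$. This function vanishes outside $A_\ell$. Some $v\in A_\ell$ has $|\sigma(v)-z|\le1/2$, and there $f_z(v)=\log(1+\ell)$. Truncation is $1$-Lipschitz, so for every edge $e=uv$,
\[
\int_{1/2}^M(f_z(u)-f_z(v))^2\,dz\le\int_{\mathbb R}\log^2\Big|\frac{x+d_e}x\Big|\,dx=\pi^2d_e .
\]
The interval $[1/2,M]$ has length $\ell/2$. By \eqref{eq:length}, some $z$ therefore satisfies $\mathcal E(f_z)\le2\pi^2s$. Now apply \eqref{eq:dirichlet}.

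(c) Let $K:=\lceil2+s/r\rceil$, and let $J\ge0$ be the largest integer with $K^J\le M$. Choose $z$ uniformly from $\{1,\dots,\lceil\ell/2\rceil\}$. For $0\le j<J$, say that an edge \emph{jumps} $j$ if $|\sigma-z|<K^j$ at one endpoint and $|\sigma-z|\ge K^{j+1}$ at the other.

For a given edge $e$, this requires $K^j\le2d_e/K$, and it happens for at most $4K^j$ values of $z$. So $e$ jumps $j$ for at most $16d_e/K$ pairs $(j,z)$. By \eqref{eq:length}, there is a $z$ for which at most $32s/K\le32r$ values of $j$ are jumped by some edge.

Take $v$ with $\sigma(v)=z$. Along any path from $v$ to $V\setminus A_\ell$, the quantity $|\sigma-z|$ goes from $0$ to at least $K^J$. It must take a value in $[K^j,K^{j+1})$ for each $j$ that is not jumped. Hence $r\ge J-32r$. Since $r\ge1$, we get $1+\ell<2K^{J+1}\le K^{35r}$.
\end{proof}

\section{Proof of Theorem \ref{thm:resistance}}

Lemma~\ref{lem:chains}(b) gives $\log(1+L(n))\le\pi\sqrt{2nR(n)}$, so (i) follows from Theorem~\ref{thm:main}. The function $r\mapsto r\log(3+n/r)$ is increasing. Under the hypothesis of (ii), Lemma~\ref{lem:chains}(c) thus gives $\log(1+L(n))=O(n\log\log n/\log^an)$, and Theorem~\ref{thm:main} applies again.

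For (iii), we build finite graphs $H_0,H_1,\dots$, each with two terminals at distance $2$. Let $H_0$ be a path of length $2$. We obtain $H_{j+1}$ from $H_j$ by one of two operations.
\begin{itemize}
\item \emph{Doubling}: join two copies of $H_j$ in parallel.
\item \emph{$\Delta$-bridging}: join $\Delta$ copies of $H_j$ in series, and add a new path of length $2$ between the two outer terminals.
\end{itemize}
The operations are grouped into phases $k=1,2,\dots$. Phase $k$ consists of one doubling followed by $B_k$ successive $\Delta_k$-bridgings, where
\[
\Delta_k:=\lceil\log(k+2)\rceil,\qquad B_k:=\big\lceil2^k/(k\Delta_k)\big\rceil .
\]
Let $G$ consist of $H_0,H_1,H_2,\dots$ joined in series.

\subsection*{Distances}
Let $A$ be a hull with $|\partial A|\le n$. Choose $k$ minimal with $2^k>n$, and let $H_j$ be the last graph of phase $k$. Its terminals are joined by $2^k$ edge-disjoint paths, so $A$ contains both terminals or neither terminal of each copy of $H_j$. The copies of $H_j$ used to build $H_j,H_{j+1},\dots$, viewed as edges between their terminals, form an infinite connected graph. As $A$ is finite, it contains none of these terminals.

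The largest distance from a vertex to the nearer terminal is unchanged by a doubling, and grows by at most $\Delta$ under a $\Delta$-bridging. So every vertex of $G$ is within distance $1+\sum_{i\le k}B_i\Delta_i+2j$ of a terminal of a copy of $H_j$. Here the term $2j$ accounts for the initial pieces $H_0,\dots,H_{j-1}$. Since $j=\sum_{i\le k}(1+B_i)$, this distance is $O(2^k/k)$. Hence $r(n)=O(n/\log n)$.

\subsection*{Absence of percolation}
Fix $p\in(0,1)$ and put $q:=1-p^2$. Let $f_j>0$ be the probability that the terminals of $H_j$ are not joined by an open path. Suppose that $G$ percolates. Then $\prod_j(1-f_j)>0$, so $f_j\to0$.

A doubling gives $f_{j+1}=f_j^2$, while a $\Delta$-bridging gives
\[
f_{j+1}=q\big(1-(1-f_j)^\Delta\big)\ge\tfrac q2\min(1,\Delta f_j).
\]
Since $f_j\to0$ and $\Delta_k\to\infty$, all but finitely many bridgings satisfy $f_{j+1}\ge ef_j$.

Let $k(j)$ be the number of doublings used to build $H_j$. The quantity $2^{-k(j)}\log f_j$ is unchanged by doublings. For large $k$, it increases by at least $2^{-k}$ at each bridging of phase $k$. Because $\sum_kB_k2^{-k}\ge\sum_k1/(k\Delta_k)=\infty$, it tends to $+\infty$. This contradicts $f_j\le1$, so $p_c(G)=1$.\qed

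\section{Proof of Theorem \ref{thm:constants} using spanning trees}

We first reduce the second bound to the first. Applying \eqref{eq:dirichlet} to the indicator of a hull shows that $L(s)=0$ for $s<1/R_*$. By Lemma~\ref{lem:chains}(b), the weights $w\equiv1$ therefore satisfy
\[
I(w)\le\pi\sqrt{2R_*}\int_{1/R_*}^\infty s^{-3/2}\,ds\le9R_* .
\]
Since $I(tw)=I(w)/t$, Theorem~\ref{thm:weighted} applies to the constant weights $t=9000R_*$. Hence $p_c^*\le\min(1,9000R_*)$. Together with \eqref{eq:peierls} and the bound on $\kappa$, this gives $p_c^*/(1-p_c^*)\le10^7R_*$.

It remains to bound $\kappa$. Put $R:=\max(1,R_*)$ and $\eps:=1/(18R)$. Let $\mathcal H$ be a finite family of hulls $A\ni o$ with $|\partial A|=n$. Choose a finite set containing all of them, and identify its complement to a single vertex $\rho$, discarding loops. In the resulting multigraph $H$, every vertex satisfies $\Res(v\lr\rho)\le R$. For $A\in\mathcal H$, both induced subgraphs $H[A]$ and $H[A^c]$ are connected.

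Write $\tau$ for the weighted number of spanning trees of a network. By Kirchhoff's formula, $H$ has $\Res(o\lr\rho)\,\tau(H)$ spanning forests with two components, one containing $o$ and the other $\rho$. Thus
\[
\sum_{A\in\mathcal H}\tau(H[A])\,\tau(H[A^c])\le R\,\tau(H).
\]
We will show that every $A\in\mathcal H$ satisfies
\begin{equation}\label{eq:ratio}
Q:=\frac{\tau(H)}{\tau(H[A])\,\tau(H[A^c])}\le2^ne^{2n+1}\eps^{1-n}.
\end{equation}
This yields $|\mathcal H|\le(36e^2R)^n\le(300R)^n$, as required.

Let $\Pi=\partial A$. Let $U_1$ be the set of endpoints of $\Pi$ in $A$, and let $U_2$ consist of $\rho$ and the endpoints of $\Pi$ in $A^c$. Then $b:=|U_1|+|U_2|\le2n+1$. Eliminating all other vertices by Schur complement turns $H[A]$ and $H[A^c]$ into networks on $U_1$ and $U_2$, with conductances $c_1$ and $c_2$. By the matrix-tree theorem, the numerator and the denominator of $Q$ are divided by the same determinant, so
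\[
Q=\frac{\tau(c_1+c_2+\mathbf 1_\Pi)}{\tau(c_1)\,\tau(c_2)} .
\]

We claim that every cut of $(U_i,c_i)$ has conductance at least $2\eps$. The conductance of a cut equals the energy $\mathcal C$ of the harmonic extension $f$ of the indicator of one side, computed in $H[A]$ if $i=1$ and in $H[A^c]$ if $i=2$. The function $g:=\min(f,1-f)$ vanishes on $U_i$. Extended by zero to $H$, it vanishes at $\rho$ and has energy at most $\mathcal C$.

If $\mathcal C<2\eps=1/(9R)$, then \eqref{eq:dirichlet} gives $g<1/3$, so $f$ takes no value in $[1/3,2/3]$. By connectedness, $f$ then changes by more than $1/3$ along some edge. This forces $\mathcal C>1/9$, a contradiction, and the claim follows.

The theorem of Nash-Williams and Tutte \cite{NW,Tut} states that a finite $2k$-edge-connected multigraph contains $k$ edge-disjoint spanning trees. By scaling and passing to a limit, the claim therefore gives $c_i\ge\eps\bar c_i$, where $\bar c_i$ is a convex combination of indicators of spanning trees on $U_i$.

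The ratio $Q$ is non-increasing in $c_1$ and $c_2$. To see this, add the edges of $\Pi$ one at a time. After the first, the tree count is $\tau(c_1)\tau(c_2)$. Each further edge multiplies it by $1$ plus the current effective resistance between its endpoints, and this factor is non-increasing by Rayleigh monotonicity. So it suffices to prove \eqref{eq:ratio} when $c_i=\eps\bar c_i$.

Concavity of $\log\det$ gives $\tau(\bar c_i)\ge1$, so the denominator of $Q$ is at least $\eps^{b-2}$. A tree counted in the numerator consists of a subset of $\Pi$ and $j\ge b-1-n$ other edges, where the subset determines $j$. The other edges have total conductance at most $\eps b$. Summed over all choices of $j$ of them, the product of their conductances is at most $(\eps b)^j/j!\le e^b\eps^{b-1-n}$. Summing over the $2^n$ subsets of $\Pi$ gives $Q\le2^ne^b\eps^{1-n}$, which proves \eqref{eq:ratio}.\qed

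\end{document}
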